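\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Critical metrics of the $L^2$-norm of the scalar curvature]{Nontrivial Critical Metrics of the $L^2$-Norm of the Scalar Curvature on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein metrics and scalar-flat metrics on a closed manifold are critical points of $\int R^2$ among metrics of fixed volume, and it has been an open question whether there are any others. We show that there are, in every dimension $n\geq 5$. An integral formula allows us to find warped product examples with nonconstant negative scalar curvature for $n\geq 7$, and it rules out such products for $n=5,6$. In these two dimensions we obtain examples by deforming products of a hyperbolic surface and an Einstein manifold. For scalar curvature that does not change sign, the restriction $n\geq5$ is sharp.
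\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A classical way of looking for distinguished metrics on a closed manifold $M^n$ is to study the critical points of curvature functionals. For the total scalar curvature with fixed volume, these are exactly the Einstein metrics. The next simplest functionals are the quadratic ones, whose study goes back to Berger \cite{berger} (see also Section 4.H in \cite{besse}). Here we consider
$$\mathcal{S}(g)=\int_M R^2\,dM_g,$$
where $R$ is the scalar curvature of $g$. The gradient of $\mathcal S$ is $2\mathfrak{L}_g^*(R)+\frac12R^2g$ (cf. Proposition 4.66 in \cite{besse}), where
$$\mathfrak{L}_g^*(f)=-(\Delta f)g+Hess\,f-fRic.$$
This leads to the following definition.

\begin{definition}
\label{def1}
A metric $g$ on a closed connected manifold $M^n$, $n\geq3$, is $\mathcal S$-critical if it is a critical point of $\mathcal S$ among the metrics of the same volume, that is, if
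\begin{equation}
\label{EL}
\mathfrak{L}_g^*(R)+\tfrac14R^2g=c\,g
\end{equation}
for some constant $c$. Such a metric is called trivial if $R$ is constant.
\end{definition}

By (\ref{EL}), the trivial $\mathcal S$-critical metrics are precisely those which are Einstein or scalar flat. Integrating the trace of (\ref{EL}) shows that $c$ is $\frac{n-4}{4n}$ times the mean value of $R^2$. Unless $R\equiv0$, we may rescale $g$ so that this mean value is $n^2$, and then (\ref{EL}) becomes
\begin{equation}
\label{fund}
\mathfrak{L}_g^*(f)=\frac{nf^2-(n-4)}{4}\,g,\qquad f=-\frac Rn .
\end{equation}

The basic question is \emph{whether a nontrivial $\mathcal S$-critical metric exists on some closed manifold}. It is recorded as open by Catino \cite{catino}. The following cases are known; see \cite{besse}, \cite{anderson} and \cite{catino}.

\begin{theorem}[cf. \cite{anderson,besse,catino}]
\label{thmKnown}
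An $\mathcal S$-critical metric on $M^n$ is trivial if $n=4$, or if $R\geq0$, or if $n=3$ and $R\leq0$.
\end{theorem}

More recent work has dealt with complete noncompact manifolds, without the volume constraint. Catino, Mastrolia and Monticelli \cite{CMM1} proved that critical metrics of finite energy are scalar flat when $n\geq10$, and Zhang \cite{zhang} extended this to $5\leq n\leq9$. Complete noncompact examples with nonconstant scalar curvature were then constructed in \cite{CMM2}. For closed manifolds, the preprint \cite{simanca} asserts that every $\mathcal S$-critical metric is trivial. We shall see that this assertion fails in every dimension $n\geq5$.

There is a resemblance between (\ref{fund}) and the equation $\mathfrak L_g^*(f)=g$ for critical metrics of the volume functional. Both give $f\mathring{Ric}=\mathring{Hess}\,f$, where the ring denotes the traceless part. For the volume functional, Baltazar and Ribeiro \cite{BR} computed one weighted integral in two ways on a manifold with boundary. When the two results are combined, the terms of unknown sign cancel, and the resulting formula yields a rigidity theorem. This suggests looking for an integral formula for (\ref{fund}). On a region bounded by two slices of a warped product, we obtain the following one.

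\begin{theorem}
\label{thmInt}
Let $(F^{n-1},g_F)$ be an Einstein manifold. Suppose that the metric $g=(n-1)\big(dt^2+r(t)^2g_F\big)$ on $[t_1,t_2]\times F$ satisfies (\ref{fund}) with $f>0$, and put $H=r'/r$. Then
$$\Big[r^{7-n}\big(f'+(n-4)fH\big)\Big]_{t_1}^{t_2}=(n-4)\int_{t_1}^{t_2}r^{7-n}\big(1-(n-6)fH^2\big)\,dt .$$
\end{theorem}

For $n=5,6$ the integrand is positive, so the formula is an obstruction. For $n\geq7$ it supplies the main estimate of an existence proof.

\begin{theorem}
\label{thmA}
Let $(F^{n-1},g_F)$ be a closed connected Einstein manifold.
\begin{enumerate}
\item If $n\geq7$ and $g_F$ has negative scalar curvature, then $\mathbb S^1\times F$ carries a nontrivial $\mathcal S$-critical metric with $R<0$ which is a warped product with fiber $(F,g_F)$.
\item If $n=5$ or $n=6$, then no warped product over a circle with fiber $(F,g_F)$ and $R<0$ is $\mathcal S$-critical.
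\end{enumerate}
\end{theorem}

When $F$ is hyperbolic, the metrics in (1) are locally conformally flat. Moreover, passing to the $j$-fold cover of the circle multiplies the scale invariant energy $Vol^{(4-n)/n}\mathcal S$ by $j^{4/n}$. Hence each manifold in (1) carries infinitely many nonhomothetic nontrivial $\mathcal S$-critical metrics.

In view of (2), dimensions five and six require a different construction, and there we replace the circle by a surface.

\begin{theorem}
\label{thmB}
Let $n=5$ or $n=6$, and let $F^{n-2}$ be a closed connected Einstein manifold with negative scalar curvature. Then there is a closed orientable surface $\Sigma$ such that $\Sigma\times F$ carries a nontrivial $\mathcal S$-critical metric with $R<0$. The surface and the metric can be chosen so that $\max|R|/\min|R|$ is arbitrarily close to $1$.
\end{theorem}

Together, these results answer the question above.

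\begin{corollary}
\label{corA}
Let $n\geq3$. There exists a closed $n$-dimensional manifold with a nontrivial $\mathcal S$-critical metric whose scalar curvature does not change sign if and only if $n\geq5$.
\end{corollary}

Several ideas from other sources enter the proofs. The conformal change in Lemma \ref{L1} is the usual passage from fourth order gravity to an Einstein equation with a scalar field \cite{whitt}; a related change is used in \cite{CMM1}. After this change, the metrics of Theorem \ref{thmA} are Riemannian analogues of the periodic closed universes considered by Hawking and Page (cf. \cite{page}). Theorem \ref{thmB} exploits the accumulation of eigenvalues of triangle groups as one angle tends to zero, which goes back to Selberg (see \cite{GJ}).

The only dimension in which the existence of nontrivial $\mathcal S$-critical metrics is not decided here is $n=3$. By Theorem \ref{thmKnown}, the scalar curvature of a three-dimensional example would have to change sign.

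\section{Preliminaries}
\label{prelim}

In this section we put the critical equation into the forms needed later, and we prove a fact about spherical functions. Throughout the paper,
$$m=n-2,\qquad \mu=\frac{n(n-4)}{2(n-1)}.$$
The trace of (\ref{fund}) is
\begin{equation}
\label{trace}
\Delta f=\frac{\mu}{2}(1-f^2),
\end{equation}
and substituting this into (\ref{fund}) gives
\begin{equation}
\label{hess}
Hess\,f-fRic=\frac{3nf^2+n-4}{4(n-1)}\,g .
\end{equation}

Theorem \ref{thmKnown} follows at once from these equations, as we now recall. If $n=4$, then $f$ is harmonic. If $n=3$ and $f\geq0$, then $\mu<0$ and (\ref{trace}) at a maximum point gives $f\leq1$. Since $f^2$ has mean value $1$, we get $f\equiv1$. Finally, (\ref{hess}) and the contracted Bianchi identity give
$$\int_Mf|\mathring{Ric}|^2dM_g=\int_M\langle\mathring{Ric},Hess\,f\rangle\,dM_g=\frac{n-2}{2}\int_M|\nabla f|^2dM_g,$$
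so $f$ is constant if $f\leq0$.

To construct solutions, it is convenient to treat $f$ as an independent unknown. Define
$$U(\sigma)=\frac{e^{-2\sigma/m}}{2m}\big(ne^{\sigma}+(n-4)e^{-\sigma}\big).$$
Then
\begin{equation}
\label{Uprime}
U(0)=1,\qquad U'(\sigma)=\frac{n(n-4)}{m^2}\,e^{-2\sigma/m}\sinh\sigma .
\end{equation}

\begin{lemma}
\label{L1}
Let $g$ be a metric, let $f=e^\sigma$ be a positive function, and put $\tilde g=e^{2\sigma/m}g$. The following are equivalent:
\begin{enumerate}
\item both equations in (\ref{fund}) hold;
\item equations (\ref{trace}) and (\ref{hess}) hold;
\item $\tilde g$ and $\sigma$ satisfy
\begin{equation}
\label{frame}
Ric_{\tilde g}=\frac{n-1}{m}\,d\sigma\otimes d\sigma-U(\sigma)\tilde g,\qquad \Delta_{\tilde g}\sigma=-\mu e^{-2\sigma/m}\sinh\sigma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have seen that (1) implies (2). Assuming (2), we subtract (\ref{trace}) from the trace of (\ref{hess}) and find $-fR=nf^2$. Thus $f=-R/n$, and the first equation in (\ref{fund}) is a linear combination of (\ref{trace}) and (\ref{hess}).

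Next, the formulas for a conformal change give
$$Ric_{\tilde g}=Ric-\frac{Hess\,f}{f}+\frac{n-1}{m}\,d\sigma\otimes d\sigma-\frac{\Delta f}{mf}\,g,\qquad \Delta_{\tilde g}\sigma=e^{-2\sigma/m}\frac{\Delta f}{f}.$$
So (\ref{trace}) is the second equation in (\ref{frame}). When it holds, (\ref{hess}) is equivalent to the first one, because
$$\frac{3nf^2+n-4}{4(n-1)f}+\frac{\mu(1-f^2)}{2mf}=\frac{nf^2+n-4}{2mf}=e^{2\sigma/m}U(\sigma).\qedhere$$
\end{proof}

For warped products we arrive at a system of ordinary differential equations.

\begin{lemma}
\label{L2}
Let $Ric_{g_F}=\varepsilon g_F$ on $F^{n-1}$, let $g=(n-1)(dt^2+r(t)^2g_F)$ and $H=r'/r$, and let $f=f(t)>0$. Then (\ref{fund}) holds if and only if $f$, $s=f'/f$ and $H$ satisfy
\begin{equation}
\label{ode}
\begin{aligned}
f'&=sf,\\
s'&=-s^2-(n-1)Hs+\frac{n(n-4)}4\Big(\frac1f-f\Big),\\
H'&=-H^2+Hs+\frac n4f-\frac{n-4}{4f},
\end{aligned}
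\end{equation}
together with $r^2D=-\varepsilon$, where
$$D=\frac n2f+\frac{n-4}{2f}-2Hs-(n-2)H^2 .$$
Moreover, $r^2D$ is constant along every solution of (\ref{ode}).
\end{lemma}

\begin{proof}
We use Lemma \ref{L1}. Equation (\ref{trace}) reads
\begin{equation}
\label{fpp}
f''+(n-1)Hf'=\frac{n(n-4)}4(1-f^2),
\end{equation}
which is the second equation in (\ref{ode}). The mixed components of (\ref{hess}) vanish, while its radial and tangential components are
\begin{align*}
s'+s^2+(n-1)(H'+H^2)&=\frac{3n}4f+\frac{n-4}{4f},\\
Hs+H'+(n-1)H^2-\frac{\varepsilon}{r^2}&=\frac{3n}4f+\frac{n-4}{4f}.
\end{align*}
Eliminating $s'$ from the first of these gives the third equation in (\ref{ode}). Eliminating $H'$ from the second then gives $r^2D=-\varepsilon$. Finally, (\ref{ode}) implies
$$D'=4H^2s+2(n-2)H^3-H\Big(nf+\frac{n-4}f\Big)=-2HD,$$
so $(r^2D)'=0$.
\end{proof}

We now turn to the hyperbolic plane $\mathbb H^2$ of curvature $-1$, with polar coordinates $(\rho,\vartheta)$ about a point $o$. For $\lambda\in I=[\frac12,2]$, let $\Phi_\lambda(\rho)$ be the radial solution of $\Delta\Phi+\lambda\Phi=0$ with $\Phi_\lambda(0)=1$. It is given by
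$$\Phi_\lambda(\rho)=\frac1\pi\int_0^\pi(\cosh\rho+\sinh\rho\cos\vartheta)^{-\frac12+i\nu}d\vartheta,\qquad \nu=\sqrt{\lambda-\tfrac14};$$
see \cite{helgason}. The same integral with $\nu=0$ is $O\big((1+\rho)e^{-\rho/2}\big)$. Also, the logarithm of $\cosh\rho+\sinh\rho\cos\vartheta$ has absolute value at most $\rho$, and its $\rho$-derivative has absolute value at most $1$. Hence, uniformly for $\lambda\in I$,
\begin{equation}
\label{Phi}
|\Phi_\lambda|+|\Phi_\lambda'|\leq C(1+\rho)e^{-\rho/2},\qquad|\partial_\lambda\Phi_\lambda|\leq C(1+\rho)^2e^{-\rho/2}.
\end{equation}

Positivity properties of triple products of spherical functions are known (cf. \cite{FK}). We need the following strict inequality, which we prove directly, using a Sturm comparison argument as in Makai \cite{makai}.

\begin{lemma}
\label{L3}
For $\lambda\in I$ we have $\displaystyle\int_0^\infty\Phi_\lambda^3\sinh\rho\,d\rho>0$.
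\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\lambda$. From $\Phi''+\coth\rho\,\Phi'+\lambda\Phi=0$ we get
\begin{align*}
(\sinh\rho\;\Phi^2\Phi')'&=2\sinh\rho\;\Phi(\Phi')^2-\lambda\sinh\rho\;\Phi^3,\\
(\sinh\rho\;(\Phi')^3)'&=-3\lambda\sinh\rho\;\Phi(\Phi')^2-2\cosh\rho\;(\Phi')^3.
\end{align*}
By (\ref{Phi}), all terms are integrable on $(0,\infty)$ and there are no boundary terms. We thus have two expressions for $\int\Phi(\Phi')^2\sinh\rho\,d\rho$. Comparing them gives
\begin{equation}
\label{cubic}
3\lambda^2\int_0^\infty\Phi^3\sinh\rho\,d\rho=4\int_0^\infty y^3\,\frac{\coth\rho}{\sqrt{\sinh\rho}}\,d\rho,\qquad y=-\sqrt{\sinh\rho}\;\Phi'.
\end{equation}

The function $y$ solves $y''+Qy=0$, where $Q=\lambda-\frac14-\frac{3}{4\sinh^2\rho}$ is strictly increasing and has a positive limit. So $y$ has zeros $0=z_0<z_1<z_2<\cdots$ tending to infinity. It is positive on $(z_0,z_1)$ and changes sign at each $z_j$ with $j\geq1$.

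Fix $j\geq1$ and put $y_\pm(u)=|y(z_j\pm u)|$. For $u>0$, until one of these two functions vanishes,
$$(y_-'y_+-y_-y_+')'=\big(Q(z_j+u)-Q(z_j-u)\big)y_-y_+>0 .$$
Hence $y_-/y_+$ increases strictly from its limiting value $1$ at $u=0$. It follows that $z_{j+1}-z_j\leq z_j-z_{j-1}$ and that $y_+<y_-$ on $(0,z_{j+1}-z_j)$. The weight in the last integral of (\ref{cubic}) is decreasing. Therefore the contributions of the intervals $(z_j,z_{j+1})$ alternate in sign and strictly decrease in absolute value. The first one is positive, and so is their sum.
\end{proof}

\section{Proof of the Main Results}

We begin with the integral formula and its application to warped products, and afterwards treat dimensions five and six.

\subsection{Proof of Theorem \ref{thmInt}}

\begin{proof}
The scalar curvature of $g$ depends only on $t$, so Lemma \ref{L2} applies. We compute
$$J=\int_{t_1}^{t_2}r^{7-n}\Big(2Hf'+\frac n4f^2\Big)dt$$
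in two ways. First, (\ref{fpp}) gives
$$(r^{7-n}f')'=(n-4)\,r^{7-n}\Big(\frac n4-2Hf'-\frac n4f^2\Big),$$
and hence
\begin{equation}
\label{J1}
(n-4)J=\frac{n(n-4)}4\int_{t_1}^{t_2}r^{7-n}dt-\Big[r^{7-n}f'\Big]_{t_1}^{t_2}.
\end{equation}
Second, the last equation in (\ref{ode}) gives
$$(r^{7-n}fH)'=r^{7-n}\Big(2Hf'+\frac n4f^2-(n-6)fH^2-\frac{n-4}4\Big),$$
and hence
\begin{equation}
\label{J2}
J=\int_{t_1}^{t_2}r^{7-n}\Big((n-6)fH^2+\frac{n-4}4\Big)dt+\Big[r^{7-n}fH\Big]_{t_1}^{t_2}.
\end{equation}
Substituting (\ref{J2}) into (\ref{J1}) proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
For part (2), rescale the metric so that (\ref{fund}) holds, and apply Theorem \ref{thmInt} over one period. The left hand side vanishes, whereas the right hand side is positive for $n=5,6$. This is a contradiction.

For part (1), let $n\geq7$. Given $a>1$, consider the solution of (\ref{ode}) with
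$$f(0)=a,\qquad s(0)=H(0)=0,$$
and put $r(t)=\exp\int_0^tH$. Since $D(0)>0$, we can rescale $g_F$ so that $\varepsilon=-D(0)$. By Lemma \ref{L2}, the corresponding warped product satisfies (\ref{fund}).

We have $s'(0)<0<H'(0)$. Let $(0,T)$, with $T=T(a)\leq\infty$, be the largest interval on which the solution exists and satisfies $s<0<H$. Our aim is to find $a$ such that $s(T)=H(T)=0$.

We shall use twice the following observation. Suppose that $v''+A(t)v'+B(t)v=0$ on $[0,\infty)$, with $A\to n-1$ and $B\to n(n-4)/2$. Then $v$ has arbitrarily large zeros. Indeed, $(n-1)^2<2n(n-4)$ for $n\geq7$. So otherwise $z=v'/v$ would satisfy $z'=-(z^2+Az+B)\leq-\delta(1+z^2)$ for some $\delta>0$ and all large $t$, and $z$ would blow up in finite time.

\medskip
\noindent\emph{Step 1: on $[0,T)$ the solution stays in a compact subset of $\{f>0\}$.}
On this interval $f\leq a$ and $H'\leq-H^2+na/4$, so $0\leq H\leq\sqrt{na}/2$. Since $r\geq1$, we have $D\leq D(0)$. As $Hs\leq0$, the definition of $D$ gives
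$$\frac{n-4}{2f}\leq D(0)+(n-2)H^2,$$
so $f$ is bounded away from zero. By (\ref{fpp}), the function
$$\frac12(f')^2+\frac{n(n-4)}4\Big(\frac{f^3}3-f\Big)$$
has derivative $-(n-1)H(f')^2\leq0$. Thus $f'$ and $s$ are bounded as well.

\medskip
\noindent\emph{Step 2: $T$ is finite.}
Suppose that $T=\infty$. Since $f$ is decreasing, it is constant on the $\omega$-limit set of the solution. This set is invariant, so (\ref{ode}) shows that $s=0$ and $f=1$ on it. Therefore $f$ decreases strictly to $1$ and $s\to0$. Then $H'=1-H^2+o(1)$ and $H>0$ imply that $H\to1$. By (\ref{fpp}), the positive function $v=f-1$ satisfies
\begin{equation}
\label{vlin}
v''+(n-1)Hv'+\frac{n(n-4)}4(1+f)v=0,
\end{equation}
which contradicts the observation above.

By Steps 1 and 2, the solution extends beyond $T$, and $s(T)H(T)=0$. Define the disjoint sets
$$\mathcal A=\{a>1:\ s(T)=0<H(T)\},\qquad\mathcal B=\{a>1:\ s(T)<0=H(T)\}.$$

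\medskip
\noindent\emph{Step 3: $\mathcal A$ and $\mathcal B$ are open.}
Recall that $s'(0)<0<H'(0)$. By continuous dependence on $a$, it is enough to check that the function which vanishes at $T$ has a simple zero there.

If $a\in\mathcal A$ and $s'(T)=0$, then $f(T)=1$ and $f'(T)=0$. By (\ref{vlin}) we would have $f\equiv1$, which is false. If $a\in\mathcal B$ and $H'(T)=0$, then differentiating (\ref{ode}) gives
$$H''(T)=\Big(\frac n4+\frac{n-4}{4f(T)^2}\Big)f'(T)<0.$$
Then $H$ would be negative just before $T$, which is again false.

\medskip
\noindent\emph{Step 4: every $a$ close to $1$ lies in $\mathcal A$.}
As $a\to1$, the solution converges smoothly on compact intervals to $(f,s,H)=(1,0,\tanh t)$. By (\ref{vlin}), the quotient $(f-1)/(a-1)$ converges in the same sense to the solution of
$$v''+(n-1)\tanh t\;v'+\frac{n(n-4)}2v=0,\qquad v(0)=1,\quad v'(0)=0 .$$
This solution has arbitrarily large zeros, all of them simple, so $v'(t_*)>0$ for some $t_*>0$. For $a$ close to $1$ we then have $H>0$ on $(0,t_*]$ and $s(t_*)>0$. Hence $a\in\mathcal A$.

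\medskip
\noindent\emph{Step 5: every large $a$ lies in $\mathcal B$.}
As functions of $\tau=\sqrt a\,t$, the quantities $\hat f=f/a$, $\hat s=s/\sqrt a$ and $\hat H=H/\sqrt a$ have initial value $(1,0,0)$. They satisfy (\ref{ode}) with $1/f$ replaced by $a^{-2}/\hat f$. As $a\to\infty$, they therefore converge smoothly on a fixed small interval $[0,\tau_0]$, on which the limit has $\hat f>0$ and $\hat s'<0<\hat H'$. Put $t_a=\tau_0/\sqrt a$. It follows that there is $c_0>0$ such that, for all large $a$,
$$T>t_a\qquad\text{and}\qquad\int_0^{t_a}r^{7-n}fH^2dt\geq c_0a^{3/2}.$$

Now let $t_a\leq t\leq\min\{T,1\}$ and apply Theorem \ref{thmInt} on $[0,t]$. Since $r^{7-n}\leq1$ and $n-6\geq1$, we obtain at $t$, for large $a$,
$$r^{7-n}\big(f'+(n-4)fH\big)\leq(n-4)\big(1-c_0a^{3/2}\big)\leq-c_0a^{3/2}.$$
As $H\geq0$ and $r^{n-7}\geq1$, this gives $f'(t)\leq-c_0a^{3/2}$. If $T\geq1$, then $f(1)\leq a-c_0a^{3/2}(1-t_a)<0$ for large $a$, which is impossible. So $T<1$ and $f'(T)<0$, that is, $a\in\mathcal B$.

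\medskip
Since $(1,\infty)$ is connected, Steps 3, 4 and 5 show that some $a>1$ lies in neither $\mathcal A$ nor $\mathcal B$. For this value, $s(T)=H(T)=0$. The system (\ref{ode}) is autonomous and invariant under $(t,f,s,H)\mapsto(-t,f,-s,-H)$. Reflecting at $0$ and at $T$, we conclude that the solution is defined on $\mathbb R$ and has period $2T$. The function $r=(D(0)/D)^{1/2}$ has the same period. Thus $g$ descends to $(\mathbb R/2T\mathbb Z)\times F$, where it satisfies (\ref{fund}) and hence (\ref{EL}). Its scalar curvature $R=-nf$ is negative and nonconstant.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Now $n=5$ or $n=6$, so that $\mu=\frac58$ or $\mu=\frac65$. Both values lie in the interior of $I$. The product of a hyperbolic surface with a suitably scaled $F$ solves (\ref{frame}) with $\sigma=0$, and the linearized equation for $\sigma$ is $\Delta\sigma+\mu\sigma=0$. We shall find surfaces with an eigenvalue so close to $\mu$ that the quadratic term in (\ref{frame}) can compensate for the difference.

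For a large integer $N$, let $\triangle_N\subset\mathbb H^2$ be a triangle with angles $\pi/N$, $\pi/2$ and $\pi/3$. We place the vertex of angle $\pi/N$, called the apex, at $o$. Let $\Gamma$ be the group generated by the reflections in the sides of $\triangle_N$. The images of $\triangle_N$ under $\Gamma$ are called tiles. By Selberg's lemma, $\Gamma$ has a torsion-free, orientation preserving normal subgroup $\Gamma'$ of finite index. We put $\Sigma=\mathbb H^2/\Gamma'$ and denote its hyperbolic metric by $h$. From now on, $\Delta$ and $\nabla$ refer to $h$.

The $2N$ tiles with apex $o$ form a regular $N$-gon $P$. Its inradius $\rho_1$ and circumradius $\rho_2$ satisfy
\begin{equation}
\label{radii}
\cosh\rho_1=\frac1{2\sin(\pi/N)},\qquad\cosh\rho_2=\frac{\cot(\pi/N)}{\sqrt3}\leq\frac N{\pi\sqrt3}.
\end{equation}
Both radii equal $L+O(1)$, where $L=\log N$. Let $B$ be the closed ball of radius $\rho_2$ about $o$.

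We write $\|\cdot\|$ for the norm of $L^2(P)$, and $\bar v$ for the radial function obtained by averaging $v$ over circles about $o$. The word invariant means $\Gamma$-invariant. For invariant functions, the integral over $P$ is a fixed multiple of the integral over $\Sigma$, so we may integrate by parts. The letter $C$ denotes positive constants \emph{independent of $N$}.

The second inequality in the next lemma adapts Roelcke's classical argument for cusp forms on the modular group (cf. \cite{iwaniec}).

\begin{lemma}
\label{L4}
Let $v$ be an invariant function and let $p\in B$. Then
\begin{equation}
\label{local}
\int_{B_1(p)}v^2\leq Ce^{-\rho(p)}\|v\|^2
\end{equation}
and
\begin{equation}
\label{poinc}
\|v-\bar v\|^2\leq\frac2{3\pi^2}\|\nabla v\|^2,
\end{equation}
whenever the right hand sides are finite.
\end{lemma}

\begin{proof}
The integral of $v^2$ over one tile is $\|v\|^2/(2N)$. So for (\ref{local}) it suffices to show that $B_1(p)$ meets at most $CNe^{-\rho(p)}$ tiles. Note that $Ne^{-\rho(p)}\geq1/C$. The ball $B_1(p)$ is seen from $o$ under an angle at most $Ce^{-\rho(p)}$, which gives the required bound for the tiles with apex $o$.

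Any other apex is at distance at least $2\rho_1$ from $o$. Hence $B_1(p)$ can meet a tile with such an apex only in the part of the tile at distance at least $2\rho_1-\rho_2-1$ from its apex. By (\ref{radii}), this part has diameter at most $C$ and area at least $1/C$. Since tiles do not overlap, at most $C$ such tiles occur. This proves (\ref{local}).

Next, $B\setminus P$ consists of $N$ circular segments, one on each side of $P$. At the endpoints of a side, the geodesics tangent to $\partial B$ make an angle $\pi/2-\pi/3=\pi/6$ with that side. By the convexity of $B$, the segment is contained in the isosceles triangle with base angles $\pi/3$ erected outwards on the side. This triangle is the union of two tiles. Thus $B$ is covered by $4N$ tiles.

Since $v$ has period $2\pi/N$ in $\vartheta$, Wirtinger's inequality on circles and (\ref{radii}) give
$$\|v-\bar v\|^2\leq\int_B(v-\bar v)^2\leq\frac{\sinh^2\rho_2}{N^2}\int_B|\nabla v|^2\leq\frac{2}{3\pi^2}\|\nabla v\|^2.\qedhere$$
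\end{proof}

Let $0=\lambda_0(N)<\lambda_1(N)\leq\cdots$ be the eigenvalues of $-\Delta$ on invariant functions, repeated according to multiplicity. They are the Neumann eigenvalues of $\triangle_N$.

\begin{lemma}
\label{L5}
For infinitely many $N$ there are an index $j$ and an invariant eigenfunction $\varphi$, with eigenvalue $\lambda=\lambda_j(N)$ and $\|\varphi\|=1$, such that:
\begin{enumerate}
\item $0<\mu-\lambda\leq C/N$;
\item $|\lambda_i(N)-\mu|\geq C^{-1}L^{-5/2}$ for all $i\neq j$;
\item $\int_P\varphi^3\geq C^{-1}L^{-9/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compare consecutive triangles. Put $\alpha=\pi/N$ and measure $\vartheta$ from the side joining $o$ to the right angle. The side opposite to $o$ is then given by $\tanh\rho\cos\vartheta=\tanh\rho_1$. In the coordinates $\xi=\vartheta/\alpha$ and $\zeta=\alpha\sinh\rho$ we have
$$h=\frac{d\zeta^2}{\zeta^2+\alpha^2}+\zeta^2d\xi^2,\qquad\triangle_N=\{0\leq\xi\leq1,\ 0\leq\zeta\leq\zeta_\alpha(\xi)\},$$
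where
$$\zeta_\alpha(\xi)=\alpha\left(\frac{1-4\sin^2\alpha}{4\sin^2\alpha-\sin^2(\alpha\xi)}\right)^{1/2}.$$
This function is smooth in $(\alpha,\xi)$ up to $\alpha=0$, where it equals $(4-\xi^2)^{-1/2}\geq\frac12$.

Let $\alpha'=\pi/(N-1)$, and fix a smooth function $\chi$ with $\chi(\zeta)=0$ for $\zeta\leq\frac18$ and $\chi(\zeta)=1$ for $\zeta\geq\frac14$. We have $\alpha'/\alpha=1+O(1/N)$, and $\zeta_{\alpha'}-\zeta_\alpha=O(N^{-2})$ in $C^1$. Therefore
$$(\zeta,\xi)\mapsto\big(\zeta+\chi(\zeta)(\zeta_{\alpha'}(\xi)-\zeta_\alpha(\xi)),\,\xi\big)$$
is a $(1+C/N)$-bi-Lipschitz map of $\triangle_N$ onto $\triangle_{N-1}$. By the min-max principle,
\begin{equation}
\label{step}
\lambda_i(N-1)\leq(1+C/N)\lambda_i(N)\qquad\text{for all }i .
\end{equation}

On the other hand, if $w(\rho)$ has compact support in $(0,\rho_1)$, then $v=w/\sqrt{\sinh\rho}$ satisfies
$$\int(v'^2-\mu v^2)\sinh\rho\,d\rho\leq\int\Big(w'^2-\big(\mu-\tfrac14\big)w^2\Big)d\rho .$$
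Since $\mu>\frac14$, every subinterval of a fixed large length supports a function $w$ for which this is negative. As $\rho_1\to\infty$, the number of eigenvalues below $\mu$ tends to infinity with $N$. Hence, for infinitely many $N$, there is $j$ with $\lambda_j(N)<\mu\leq\lambda_j(N-1)$. Now (1) follows from (\ref{step}).

Let $\varphi$ be a corresponding eigenfunction with $\|\varphi\|=1$ and $\varphi(o)\geq0$. Its average is a smooth radial eigenfunction, so $\bar\varphi=\varphi(o)\Phi_\lambda$. By (\ref{local}) and interior elliptic estimates,
\begin{equation}
\label{point}
|\varphi|+|\nabla\varphi|\leq Ce^{-\rho/2}\qquad\text{on }B .
\end{equation}
Moreover, let $v$ be a linear combination of invariant eigenfunctions with eigenvalues in $I$, and suppose that $\|v\|=1$. Then $\|\nabla v\|^2\leq2$, and (\ref{poinc}) gives
\begin{equation}
\label{half}
\|\bar v\|\geq\tfrac12 .
\end{equation}

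In proving (2) we may assume that $\lambda'=\lambda_i(N)$ lies in $I$. Take a unit eigenfunction for $\lambda'$ orthogonal to $\varphi$. In the plane spanned by these two functions, choose $v$ with $\|v\|=1$ and $v(o)=0$. Then $\bar v=\gamma(\Phi_\lambda-\Phi_{\lambda'})$ with $|\gamma|\leq\varphi(o)\leq C$. From (\ref{half}) and (\ref{Phi}) we get $\frac12\leq CL^{5/2}|\lambda-\lambda'|$. Together with (1), this proves (2) for large $N$.

Finally, (\ref{Phi}) gives $\|\Phi_\lambda\|\leq CL^{3/2}$, so $\varphi(o)\geq C^{-1}L^{-3/2}$ by (\ref{half}). The periodicity of $\varphi$ in $\vartheta$ and (\ref{point}) give $|\varphi-\bar\varphi|\leq Ce^{\rho/2}/N$ on $B$. Consequently $\|\varphi-\bar\varphi\|_{L^3(P)}\leq CN^{-1/6}$. Since $\|\bar\varphi\|_{L^3(P)}\leq C$, we deduce that
$$\int_P\varphi^3=\varphi(o)^3\int_P\Phi_\lambda^3+O(N^{-1/6}).$$
By (1), (\ref{Phi}) and dominated convergence, $\int_P\Phi_\lambda^3$ tends to $2\pi\int_0^\infty\Phi_\mu^3\sinh\rho\,d\rho$. This limit is positive by Lemma \ref{L3}, and (3) follows for large $N$.
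\end{proof}

With these lemmas we can solve the nonlinear problem.

\begin{proof}[Proof of Theorem \ref{thmB}]
Rescale $g_F$ so that $Ric_{g_F}=-g_F$, and let $N$ be large and as in Lemma \ref{L5}. We look for a solution of (\ref{frame}) on $\Sigma\times F$ with
$$\tilde g=e^{2\omega}h+e^{2\psi}g_F,$$
where $\omega$, $\psi$ and $\sigma$ are invariant functions. Put
$$\mathcal E=Ric_{\tilde g}-\frac{n-1}m\,d\sigma\otimes d\sigma+U(\sigma)\tilde g .$$
The mixed components of $\mathcal E$ vanish. Consider the equations
\begin{align}
\Delta\psi+m|\nabla\psi|^2&=e^{2\omega}\big(U(\sigma)-e^{-2\psi}\big),\label{E1}\\
2\Delta\omega+m\big(\Delta\psi+|\nabla\psi|^2\big)+\frac{n-1}m|\nabla\sigma|^2&=2\big(e^{2\omega}U(\sigma)-1\big),\label{E2}\\
\Delta\sigma+m\langle\nabla\psi,\nabla\sigma\rangle&=-\mu e^{2\omega-2\sigma/m}\sinh\sigma.\label{E3}
\end{align}
By the warped product formulas, (\ref{E1}) says that $\mathcal E$ vanishes on $TF$, and (\ref{E2}) says that the restriction of $\mathcal E$ to $T\Sigma$ is traceless. Equation (\ref{E3}) is the second equation in (\ref{frame}). We first solve these three equations and then show that $\mathcal E=0$.

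\medskip
\noindent\emph{Step 1: uniform estimates.}
Let $Y$ be the space of invariant $L^2$ functions, with the norm $\|\cdot\|$. Let $X$ be the space of invariant $W^{2,2}$ functions, with $\|v\|_X=\|v\|+\|\Delta v\|$. Applying (\ref{local}) to $v$ and $\Delta v$, and using interior estimates on unit balls of $\mathbb H^2$, we obtain $\|v\|_\infty\leq C\|v\|_X$.

Bochner's formula gives $\|Hess\,v\|^2=\|\Delta v\|^2+\|\nabla v\|^2\leq C\|v\|_X^2$. Furthermore,
$$\int_P|\nabla v|^4=-\int_Pv\,\mathrm{div}\big(|\nabla v|^2\nabla v\big)\leq C\|v\|_\infty\|Hess\,v\|\Big(\int_P|\nabla v|^4\Big)^{1/2}.$$
Altogether,
\begin{equation}
\label{sob}
\|v\|_\infty+\|\nabla v\|_{L^4(P)}\leq C\|v\|_X .
\end{equation}

\medskip
\noindent\emph{Step 2: elimination of $\psi$ and $\omega$.}
By (\ref{Uprime}), $U(\sigma)=1+O(\sigma^2)$. So (\ref{E1}) and (\ref{E2}) take the form
$$\big((\Delta-2)\psi,\ 2(\Delta-2)\omega+m\Delta\psi\big)=\mathcal N(\psi,\omega,\sigma).$$
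Here $\mathcal N$ is a sum of quadratic terms in the gradients and of smooth functions of $(\psi,\omega,\sigma)$ that vanish to second order at the origin. By (\ref{sob}), the map $\mathcal N:X^3\to Y^2$ has Lipschitz constant at most $C\epsilon$ on the ball of radius $\epsilon\leq1$. The operator on the left is triangular, and by the spectral theorem it has an inverse $Y^2\to X^2$ of norm at most $C$.

By the contraction principle, there is $\epsilon_0>0$, independent of $N$, such that (\ref{E1}) and (\ref{E2}) have a unique small solution $(\psi,\omega)\in X^2$ whenever $\|\sigma\|_X\leq\epsilon_0$. The map $\sigma\mapsto(\psi,\omega)$ vanishes at $0$ and has Lipschitz constant at most $C\epsilon$ on the ball of radius $\epsilon\leq\epsilon_0$. In particular, $\|\psi\|_X+\|\omega\|_X\leq C\|\sigma\|_X^2$.

Substituting this solution into (\ref{E3}), we are left with
\begin{equation}
\label{red}
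(\Delta+\mu)\sigma=\frac{2\mu}m\,\sigma^2+\mathcal R(\sigma).
\end{equation}
The remainder consists of $-m\langle\nabla\psi,\nabla\sigma\rangle$ and of smooth multiples of $\omega\sigma$ and $\sigma^3$. Hence $\mathcal R(0)=0$, and $\mathcal R:X\to Y$ has Lipschitz constant at most $C\epsilon^2$ on the ball of radius $\epsilon\leq\epsilon_0$.

\medskip
\noindent\emph{Step 3: solution of (\ref{red}).}
Write $\sigma=x\varphi+\eta$, with $x\in\mathbb R$ and $\eta$ orthogonal to $\varphi$. Let $\Pi$ be the orthogonal projection of $Y$ onto $\varphi^\perp$. By Lemma \ref{L5}(2), the inverse of $\Delta+\mu$ on $\varphi^\perp$ has norm at most $CL^{5/2}$ as a map from $Y$ to $X$. Thus, for $|x|\leq N^{-1/2}$ and $N$ large,
$$\eta\mapsto(\Delta+\mu)^{-1}\Pi\Big(\frac{2\mu}m(x\varphi+\eta)^2+\mathcal R(x\varphi+\eta)\Big)$$
is a contraction of the ball $\|\eta\|_X\leq N^{-1/2}$ in $X\cap\varphi^\perp$. Its fixed point $\eta(x)$ depends continuously on $x$ and satisfies $\|\eta(x)\|_X\leq CL^{5/2}x^2$.

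The remaining component of (\ref{red}) is the scalar equation
\begin{equation}
\label{scalar}
(\mu-\lambda)x-\beta x^2+e(x)=0,\qquad\beta=\frac{2\mu}m\int_P\varphi^3,
\end{equation}
where $e$ is continuous and $|e(x)|\leq CL^{5/2}|x|^3$. Put $x_0=(\mu-\lambda)/\beta$. By Lemma \ref{L5},
$$0<x_0\leq\frac{CL^{9/2}}N,\qquad\frac{L^{5/2}x_0}{\beta}\leq\frac{CL^{23/2}}N .$$
For large $N$ we therefore have $2x_0\leq N^{-1/2}$, and the left hand side of (\ref{scalar}) is positive at $x_0/2$ and negative at $2x_0$. So (\ref{scalar}) has a root $x\in(x_0/2,2x_0)$.

This gives a solution of (\ref{E1})--(\ref{E3}) in $X^3$. The gradients of $W^{2,2}$ functions on a surface lie in $L^p$ for every finite $p$, so the solution is smooth by elliptic regularity. The function $\sigma$ is not constant, because $\int_P\sigma\varphi=x\neq0$. Moreover, $\|\sigma\|_\infty\leq CN^{-1/2}$.

\medskip
\noindent\emph{Step 4: the tensor $\mathcal E$ vanishes.}
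By (\ref{E1}) and (\ref{E2}), $\mathcal E$ is the pullback of a traceless invariant tensor on $\Sigma$. The contracted Bianchi identity, (\ref{Uprime}) and (\ref{E3}) give
$$\mathrm{div}_{\tilde g}\mathcal E=\mathrm{div}_{\tilde g}\mathcal E-\frac12d(\mathrm{tr}_{\tilde g}\mathcal E)=-\Big(\frac{n-1}m\Delta_{\tilde g}\sigma+\frac m2U'(\sigma)\Big)d\sigma=0 .$$
In terms of the base, this means that $e^{m\psi}\mathcal E$ is divergence free on $(\Sigma,e^{2\omega}h)$. Being traceless, it is the real part of a holomorphic quadratic differential.

This differential is invariant under the orientation preserving subgroup $\Gamma^+$ of $\Gamma$. Hence it descends to a meromorphic quadratic differential on the Riemann sphere $\mathbb H^2/\Gamma^+$, with at most simple poles at the three branch values and no other poles. A nonzero quadratic differential on the sphere has at least four poles, counted with multiplicity. Therefore $\mathcal E=0$.

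\medskip
We have solved (\ref{frame}). By Lemma \ref{L1}, the metric $g=e^{-2\sigma/m}\tilde g$ on $\Sigma\times F$ is $\mathcal S$-critical, with nonconstant scalar curvature $R=-ne^\sigma$. Since $\|\sigma\|_\infty\to0$ as $N\to\infty$, the last assertion of the theorem follows as well.
\end{proof}

\subsection{Proof of Corollary \ref{corA}}

\begin{proof}
Closed hyperbolic manifolds exist in every dimension at least two \cite{borel}. Taking $F$ to be one of them, we obtain the required metrics from Theorem \ref{thmA} when $n\geq7$, and from Theorem \ref{thmB} when $n=5,6$. For $n=3,4$, Theorem \ref{thmKnown} shows that there are none.
\end{proof}

\end{document}
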